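# Zero-Cycles on Generic K3 Surfaces

Claude

*Autonomous unpublished manuscript*

We study the zero-cycles defined on the generic member of a moduli space of K3 surfaces. We show that the Franchetta property fails for lattice polarized K3 surfaces, and that it holds for polarized ones whenever the universal surface is uniruled. Varieties are complex. Chow groups and cohomology have rational coefficients, and Tate twists are omitted.

A projective K3 surface $S$ carries the Beauville–Voisin class $o_S\in \mathrm{CH}^2(S)$, represented by any point on a rational curve [3]. A smooth projective family $\mathcal S\to B$ of K3 surfaces has the *Franchetta property* if the image of $\mathrm{CH}^2(\mathcal S)\to \mathrm{CH}^2(S_b)$ is $\mathbb Q\,o_{S_b}$ for every $b$. O'Grady's generalized Franchetta conjecture [23] asserts this for the universal polarized surface $\mathcal S_g$ of genus $g\ge3$, taken over the locus where there are no nontrivial automorphisms.

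The same question arises for K3 surfaces polarized by a lattice $M$ in the sense of [10], provided that $\operatorname{rank}M\le19$ (otherwise the moduli space is finite). Beauville [2] gave a positive answer for certain families of Picard number two, and no counterexample seems to have been known. Let $U$ denote the hyperbolic plane, and $\sigma_0(n)$ the number of divisors of $n$.

**0.1. Theorem.** *Let $N$ be a positive multiple of $108$, and $M=U(N)\oplus E_8(-1)^{\oplus2}$. Then the universal $M$-polarized K3 surface $\mathcal S\to B$ does not have the Franchetta property. For very general $b$, the cycles of degree zero in the image of $\mathrm{CH}^2(\mathcal S)\to\mathrm{CH}^2(S_b)$ form a space of dimension at least $2\sigma_0(N/12)\sigma_0(N/27)$. See (4.2).*

So the answer is negative, and the defect is unbounded. Here the moduli space is a quotient of a product of two modular curves. The cycles come from correspondences between two cusp forms of weight three which have complex multiplication by the same field, but are not twists of each other. It is known that forms with complex multiplication give classes on Hilbert modular surfaces which are not accounted for by modular curves. See [22]. With constant coefficients these are divisor classes, and they vanish at the generic point. In weight three they survive.

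The situation is different for $\mathcal S_g$, where Bergeron and Li [4] showed that there is no cohomological obstruction. Lu [18] deduced that O'Grady's conjecture holds if $\mathcal S_g$ is rationally connected. We weaken this hypothesis.

**0.2. Theorem.** *If $\mathcal S_g$ is uniruled, then it has the Franchetta property. See (4.4).*

Uniruledness can be tested with modular forms, without a projective model of the surface. This gives

**0.3. Theorem.** *The variety $\mathcal S_g$ is uniruled for $3\le g\le15$ and for $g=17,19$. In particular, O'Grady's conjecture holds for $g=17$ and $19$. See (4.5).*

The conjecture was known for $g\le10$ and $g=12,13,16,18,20$ [24], for $g=14$ [11], $g=11$ [17], $g=22$ [18], $g=21$ [19] and $g=15$ [26]. Thus it now holds for all $g\le22$. We do not settle it in general, nor do we decide the lattice polarized question in rank $19$.

Uniruledness criteria for orthogonal modular varieties in terms of the reflection divisor are found in [1], [13], [25]. The volume of this divisor suffices for $g\le15$. For $g=17,19$ we also use the zeros which it forces along other Heegner divisors.

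In §1 we recall the invariant which detects the cycles. In §2 we construct the correspondences between cusp forms, and in §3 we bound the slopes of orthogonal modular forms. The theorems are proved in §4.

## 1. Cycle Classes at the Generic Point

**1.1.** Let $\pi:\mathcal X\to B$ be a smooth projective family of surfaces over a smooth connected variety. The Leray spectral sequence degenerates, and gives a filtration $L$ on $H^4(\mathcal X)$ with
$$\mathrm{Gr}^i_LH^4(\mathcal X)=H^i(B,R^{4-i}\pi_*\mathbb Q).$$
For a local system $\mathbb L$ on $B$, put $H^2(\eta_B,\mathbb L)=\varinjlim H^2(B',\mathbb L)$, where $B'$ runs over the dense open subvarieties. A cycle $z\in\mathrm{CH}^2(\mathcal X)$ whose class lies in $L^2$ has degree zero on the fibers, and has an invariant
$$\delta(z)\in H^2(\eta_B,R^2\pi_*\mathbb Q).$$

This is a topological form of the second Abel–Jacobi invariant. See for example [27], (3.3–5). It commutes with pull-back and push-forward for finite étale covers of $B$. A relative correspondence $\Phi\in \mathrm{CH}^2(\mathcal X\times_B\mathcal X')$ induces a morphism $R\pi_*\mathbb Q\to R\pi'_*\mathbb Q$. Hence it preserves $L$, and $\delta(\Phi_*z)$ is the image of $\delta(z)$ under the induced morphism of local systems.

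**1.2. Lemma.** (i) *If $\delta(z)\ne0$, then $z|_{X_b}\neq0$ for very general $b$.*

(ii) *If a morphism $\varphi:R^2\pi_*\mathbb Q\to R^2\pi'_*\mathbb Q$ is induced by a correspondence on the very general fiber, then it is induced by a relative correspondence after shrinking $B$.*

*Proof.* Both assertions follow by spreading out. See [29], Ch. 3. The very general fiber is isomorphic as a scheme to the geometric generic fiber. If $z$ vanishes there, it vanishes on the generic fiber by a trace argument, and hence over a dense open subvariety. This proves (i).

In (ii), the countability of the components of the relative Hilbert scheme gives a correspondence inducing $\varphi$ over a finite étale cover of a dense open subvariety. We take its trace and divide by the degree. ∎

## 2. Cusp Forms of Weight Three

**2.1.** Let $\mathfrak H$ be the upper half plane, $q=e^{2\pi i\tau}$, and
$$a(\tau)=\sum_{m,n\in\mathbb Z}q^{m^2+mn+n^2},\qquad w(\tau)=\eta(\tau)\eta(3\tau).$$
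We put
$$f_1=w(2\tau)^3=q-3q^3+2q^7+\cdots,\qquad f_2=a(3\tau)w(3\tau)^2=q+4q^4-13q^7+\cdots.$$
These are newforms of weight $3$, of levels $12$ and $27$, with character $\chi=\left(\frac{-3}{\cdot}\right)$. Indeed, they agree up to the Sturm bound with the theta series of the Hecke characters $(\alpha)\mapsto\alpha^2$ of $\mathbb Q(\sqrt{-3})$, where $\alpha\equiv1$ modulo $2$ and modulo $3$ respectively.

Let $E_0$ be the elliptic curve $v^3=\xi(1-\xi)$, with holomorphic form $d\xi/v^2$. We call a holomorphic 2-form on a smooth projective surface *accessible* if it is a $\mathbb C$-linear combination of images of $H^{2,0}(E_0^2)$ under algebraic correspondences. This property is preserved by pull-back and trace for generically finite rational maps.

A cusp form $h$ of weight $3$ is called accessible if $h\,d\tau\wedge d\zeta$ is accessible on the elliptic modular surface of some congruence subgroup. This does not depend on the subgroup. It is preserved by $h(\tau)\mapsto h(e\tau)$ for positive integers $e$, using the map $(\tau,\zeta)\mapsto(e\tau,e\zeta)$.

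**2.2. Proposition.** *The forms $f_1$ and $f_2$ are accessible.*

*Proof.* Put $t=27\eta(3\tau)^9/(\eta(\tau)^3a^3)$. We use the following identities of Ramanujan's cubic theory [5]:
$$t(1-t)=27(w/a)^6,\qquad q\,dt/dq=t(1-t)a^2,$$
$$E_4(3\tau)=a^4\left(1-\tfrac89t\right),\qquad E_6(3\tau)=a^6\left(1-\tfrac43t+\tfrac8{27}t^2\right).$$
Consider the elliptic curve
$$C_t:\ y^2=r^2(r-3)^2-4tr .$$
The invariants of this quartic are $81(1-\frac89t)$ and $-1458(1-\frac43t+\frac8{27}t^2)$. So $C_t\simeq\mathbb C/(\mathbb Z+3\tau\mathbb Z)$, and $dr/y$ is a constant multiple of $a\,d\zeta$. It follows that
$$\Omega_1=\frac{dr\wedge dt}{y\,(t(1-t))^{1/2}},\qquad \Omega_2=\frac{dr\wedge dt}{y\,(t(1-t))^{2/3}}$$
pull back to nonzero multiples of $w^3d\tau\wedge d\zeta$ and $aw^2d\tau\wedge d\zeta$ on a suitable elliptic modular surface. It is enough to show that $\Omega_1,\Omega_2$ are accessible.

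The form $\Omega_1$ is the holomorphic form on the quadratic twist of $C_t$ by $t(1-t)$. This is an elliptic K3 surface with singular fibers $I_3^*,I_1^*,IV^*$. The fiber components and a section span a lattice of rank $20$ and discriminant $-48$. By Shioda and Inose [28], the surface has a rational map of degree two to the Kummer surface of a product of two elliptic curves with complex multiplication by $\mathbb Q(\sqrt{-3})$. These curves are isogenous to $E_0$, so $\Omega_1$ is accessible.

For $\Omega_2$, let $\Sigma$ be the cover of the $(x,t)$-plane defined by
$$z^3x(1-tx)=1-x,\qquad u^3=t(1-t).$$
On $\Sigma$ put
$$\xi_1=\frac1{1-x},\qquad \xi_2=\frac{t-1}{t(1-x)},\qquad P=\frac{u}{zt(1-x)} .$$
Then $P^3=\xi_1(1-\xi_1)\xi_2(1-\xi_2)$, which is the equation of a quotient of $E_0^2$ by $\mu_3$. Hence
$$\Theta=\frac{d\xi_1\wedge d\xi_2}{P^2}=\frac{dx\wedge dt}{x(1-tx)zu^2}$$
is accessible.

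With $W=1+z^3(1-2tx)$, we have
$$W^2=(z^3+1)^2-4tz^3,\qquad \Theta=-\frac{3z\,dz\wedge dt}{Wu^2}.$$
The involution $(z,W)\mapsto(1/z,W/z^3)$ has quotient $C_t$, with $r=(z+1)^2/z$ and $y=W(z+1)/z^2$. The trace of $z\,dz/W$ is $(z-1)dz/W=dr/y$. So the trace of $\Theta$ is $-3\Omega_2$. ∎

**2.3.** Let $N$ be a multiple of $108$, and $Y=\Gamma_1(N)\backslash\mathfrak H$. Let $\mathcal E\to Y$ be the universal elliptic curve, and $\mathbb V$ the local system of its first cohomology. The parabolic cohomology
$$H\subset H^1(Y,\mathbb V)\subset H^2(\mathcal E)$$
is a polarized Hodge structure of type $(2,0)+(0,2)$, with $H^{2,0}=S_3(\Gamma_1(N))$.

For $i=1,2$, let $H_i\subset H$ be the subspace on which the Hecke operators $T_p$ with $p\nmid N$ have the same rational eigenvalues as on $f_i$. By the theory of newforms, $H_i^{2,0}$ has the basis $f_i(e\tau)$, where $e$ divides $N/12$ or $N/27$ respectively. The diamond operators act on $H_i$ by $\chi$. Let $\mathcal H$ be the space of Hodge classes in
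$$H_1\otimes H_2\subset H^2(Y^2,\mathbb V\boxtimes\mathbb V).$$

**2.4. Corollary.** *We have $\dim\mathcal H=2\sigma_0(N/12)\sigma_0(N/27)$. Every $\alpha\in\mathcal H$, viewed in $L^2H^4(\mathcal E\times\mathcal E)$, is the class of a cycle $z_\alpha$.*

*Proof.* Let $T_0$ be the transcendental part of $H^2(E_0^2)$. It has rank two, and $T_0\otimes T_0$ has a two-dimensional space of Hodge classes. By (2.2), $H_i$ is contained in a sum of images of $T_0$ under correspondences. So it is a sum of copies of $T_0$, which gives the dimension. By semisimplicity, $\alpha$ is a sum of images of Hodge classes in $T_0\otimes T_0$. These are algebraic, since the Hodge conjecture holds for products of elliptic curves. ∎

**2.5. Proposition.** *The restriction map*
$$(H_1\otimes H_2)\oplus(H_2\otimes H_1)\to H^2(\eta_{Y^2},\mathbb V\boxtimes\mathbb V)$$
*is injective.*

*Proof.* We first show that the Petersson products satisfy
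$$\langle f_1|\gamma_1,\ f_2|\gamma_2\rangle=0\qquad\text{for all }\gamma_1,\gamma_2\in GL_2^+(\mathbb Q).\tag{2.5.1}$$
Let $\Pi_i$ be the automorphic representation of $f_i$. Then $f_i|\gamma_i$ is the restriction of a vector of $\Pi_i$ to one connected component of an adelic modular curve. The characteristic function of this component is a combination of functions $\psi\circ\det$, with $\psi$ a Dirichlet character. So (2.5.1) holds unless $\Pi_2\simeq\Pi_1\otimes\psi$ for some $\psi$. Such a $\psi$ would be unramified at $7$, because both $\Pi_i$ are. The seventh coefficients $2$ and $-13$ would then have the same absolute value, which is false.

The kernel of $H^2(Y^2,\mathbb V\boxtimes\mathbb V)\to H^2(\eta_{Y^2},\mathbb V\boxtimes\mathbb V)$ is spanned by the Gysin images of flat sections $s$ of $\mathbb V\boxtimes\mathbb V$ on the smooth parts of irreducible curves $C\subset Y^2$. Assume $s\ne0$. The pull-back of $\mathbb V$ by a nonconstant map of curves is absolutely irreducible. Hence both projections of $C$ are nonconstant, and $s$ spans the space of flat sections. By the theorem of the fixed part, $s$ is a Hodge class, that is, an isogeny up to a scalar.

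So $C$ is the image of the graph of some $\gamma\in GL_2^+(\mathbb Q)$. It is covered by a modular curve $Y'$ with two finite maps $p_1,p_2$ to $Y$. Let $x_i\in H^1_c(Y,\mathbb V)$ have image in $H_i$. The pairing of the Gysin image of $s$ with $x_1\otimes x_2$ is a multiple of
$$\int_{Y'}s(p_1^*x_1\cup p_2^*x_2).$$
This depends only on the parabolic classes of the $x_i$, and vanishes by (2.5.1). The same holds for $x_2\otimes x_1$. Since $H_1\perp H_2$ and the cup product is nondegenerate on each $H_i$, the assertion follows. ∎

## 3. Slopes of Orthogonal Modular Forms

**3.1.** Let $d=g-1$, and $\Lambda=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\mathbb Z\ell$ with $(\ell,\ell)=-2d$. Put $Q(x)=-(x,x)/2$. A *root* is a vector $r\in\Lambda$ with $Q(r)=1$.

Let $K\subset\Lambda$ be a primitive sublattice of signature $(2,19-i)$, where $i=0,1,2$. Let $D_K$ be its period domain, and $\lambda$ the Hodge bundle. A modular form of weight $k$ on $D_K$ is a holomorphic section of $\lambda^k$ invariant under a subgroup $\Gamma$ of finite index in $O^+(K)$.

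The *degree* of an invariant divisor is its volume modulo $\Gamma$ divided by that of $\Gamma\backslash D_K$, both measured with $c_1(\lambda)$. The divisor of a nonzero form of weight $k$ has degree $k$.

For $\gamma\in K^\vee$ and $m>0$ with $m\equiv Q(\gamma)\bmod \mathbb Z$, let $Z_K(m,\gamma)$ be the sum of the hyperplanes $v^\perp$ over all $v\in\gamma+K$ with $Q(v)=m$. It is reduced if $2\gamma\notin K$, and twice a reduced divisor otherwise. Put $\kappa=(21-i)/2$. We use Siegel's formula in the following form (see [8], [9], [16]):
$$\deg Z_K(m,\gamma)=\frac{(2\pi)^\kappa m^{\kappa-1}}{\Gamma(\kappa)\,|K^\vee/K|^{1/2}}\prod_p\delta_p,$$
$$\delta_p=\lim_{e\to\infty} p^{e(1-2\kappa)}\#\{x\in K/p^eK: Q(\gamma+x)\equiv m \bmod p^e\}.$$

The group $K^\vee/K$ has at most $i+1$ generators, because $K$ has corank $i+1$ in the K3 lattice. So $K\otimes\mathbb Z_p$ has an even unimodular summand of rank $2h$, where $h=10-i$. The density of $t\in\mathbb Z_p$ for this summand is
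$$(1-\varepsilon p^{-h})\sum_{0\le j\le v_p(t)}(\varepsilon p^{1-h})^j\ \ge\ (1+p^{-h})(1-p^{1-h}),$$
where $\varepsilon=\pm1$. Since $\delta_p$ is an average of such densities, we get $\prod\delta_p\ge\zeta(h)/(\zeta(2h)\zeta(h-1))$. Hence
$$\deg Z_K(m,\gamma)\ge \frac{A_i\,m^{\kappa-1}}{|K^\vee/K|^{1/2}},\qquad A_0=211.8,\quad A_1=263.7,\quad A_2=319.3.\tag{3.1.1}$$

**3.2.** Let $\rho(K)$ be the number of pairs $\pm r$ of roots orthogonal to $K$. Let $R_K$ be the sum of the divisors $r^\perp\cap D_K$ over the remaining pairs. We define
$$c(K)=\deg R_K-\rho(K),\qquad s(K)=\inf\,(k/\mu)-\rho(K).$$
Here the infimum is over the nonzero modular forms $\phi$ on $D_K$ of weight $k$ and the integers $\mu>0$ with $\operatorname{div}\phi\ge\mu R_K$.

**3.3. Lemma.** *Let $Z_1,\dots,Z_l$ be reduced invariant divisors on $D_K$ without common components, with $\deg Z_j\ge w_j\ge0$. Assume that each component of $Z_j$ is of the form $D_{K'}$ with $s(K')\ge b_j$. Then*
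$$s(K)\ge\frac{c(K)+\sum w_jb_j}{1+\sum w_j}.$$
*In particular, $s(K)\ge c(K)$.*

*Proof.* Let $\phi,k,\mu$ be as in (3.2), and $x=k/\mu-\rho(K)$. Let $D_{K'}=u^\perp$ be a component of $Z_j$. The order of $\phi$ along it is
$$e=\mu(\rho(K')-\rho(K))+\nu,$$
where $\nu\ge0$ is its multiplicity in $\operatorname{div}\phi-\mu R_K$. The restriction of $\phi/(\,\cdot\,,u)^e$ to $D_{K'}$, usually called the quasi-pullback, is a nonzero form of weight $k+e$ with divisor at least $\mu R_{K'}$. Hence $x+\nu/\mu\ge b_j$. Taking the degree of $\operatorname{div}\phi$, we get $x\ge c(K)+\sum w_j(b_j-x)$. ∎

**3.4.** We say that $v\in\Lambda^\vee$ has *type* $(j,n)$ if $v\in j\ell/2d+\Lambda$ and $Q(v)=n/4d$. Here $n\equiv j^2\bmod 4d$. We will use only $d=16,18$, with $33\le n\le52$ and $j\not\equiv0\bmod d$. By (3.1.1), the vectors of type $(j,n)$ define a reduced divisor on $D_\Lambda$ of degree at least
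$$A_0(2d)^{-1/2}(n/4d)^{19/2}.\tag{3.4.1}$$

Let $K=v^\perp$. If $v$ is not primitive in $\Lambda^\vee$, then $|K^\vee/K|\le n/4$, and the roots in $K$ give $c(K)\ge A_1n^{-1/2}-1>35$.

Assume that $v$ is primitive. Then $|K^\vee/K|=n$, $(v,\Lambda)=\mathbb Z$ and $\rho(K)=0$. The roots with $(r,v)=0$ and $(r,v)=1$ give
$$c(K)\ge A_1n^{-1/2}\left(\tfrac12+(1-d/n)^9\right).\tag{3.4.2}$$

Keeping $v$ primitive, consider the vectors $v'$ of type $(j',n')$ with $(v,v')=-\beta/2d$. Here $\beta\equiv jj'\bmod 2d$ is fixed, with $0<|\beta|<n/2$. Put $\Delta=(nn'-\beta^2)/2d$. The projections of these vectors to $K^\vee$ are exactly the vectors with $Q=\Delta/2n$ in one coset of $K$. Each $v'$ is the unique lift of its projection to $\Lambda^\vee$ for which $Q$ is minimal. So they define a reduced divisor on $D_K$, of degree at least
$$A_1n^{-1/2}(\Delta/2n)^9.\tag{3.4.3}$$
Two such divisors have no common component if the ratio of their $\Delta$ is not a square. By uniqueness of the minimal lift, the same is true if they have equal $\Delta$ and different classes $\pm j'$.

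Let $K'=\langle v,v'\rangle^\perp$. In the cases below, $\Delta\le68$, and $nx^2+2\beta xy+n'y^2$ does not represent $4d$. If $\mathbb Zv+\mathbb Zv'$ is not primitive in $\Lambda^\vee$, then $c(K')\ge A_2\Delta^{-1/2}-3>35$ as above.

Otherwise $K'$ has discriminant $\Delta$ in absolute value, and $\rho(K')=0$. The roots with $(r,v)=x$ and $(r,v')=y$ project onto the vectors of one coset of $K'$ satisfying
$$Q=1-(n'x^2-2\beta xy+ny^2)/2\Delta .$$
Therefore
$$c(K')\ge A_2\Delta^{-1/2}\Big(\tfrac12+\sum_e(1-e/2\Delta)^{17/2}\Big),\tag{3.4.4}$$
where the sum has the three terms $e=n,\ n',\ n+n'-2|\beta|$.

**3.5. Proposition.** *We have $s(\Lambda)>20$ for $2\le d\le14$ and for $d=16,18$.*

*Proof.* All bounds below are rounded down. They are less than $35$, so they also hold in the imprimitive cases of (3.4). By (3.1.1) we have $c(\Lambda)\ge A_0/(2\sqrt{2d})$, which exceeds $20$ for $d\le14$.

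Let $d=16$, so that $c(\Lambda)\ge18.72$. Formulas (3.4.1–2) give the following values for (3.3).

| types | $w$ | $b$ |
|---|---|---|
| $(13,41)$ | 0.544 | 21.07 |
| $(6,36),\ (10,36)$ | 0.316 | 22.19 |
| $(15,33)$ | 0.069 | 23.06 |

Since $\sum w(b-20)>1.48>20-18.72$, we get $s(\Lambda)>20$.

Let $d=18$, so that $c(\Lambda)\ge17.65$. We use the types $(7,49)$, $(11,49)$, $(14,52)$, $(16,40)$ for $v$, and these together with $(6,36)$ for $v'$. By (3.4.2), $c(v^\perp)$ is at least $19.44$, $19.08$, $21.03$ for $n=49,52,40$ respectively. Formulas (3.4.3–4) give the next table, where the rows with two values of $j'$ combine two divisors.

| $n$ | $j'$ | $n'$ | $\lvert\beta\rvert$ | $\Delta$ | $w$ | $b$ |
|---|---|---|---|---|---|---|
| 49 | $18-j$ | 49 | 5 | 66 | 1.073 | 21.17 |
| 49 | 14 | 52 | 10 | 68 | 1.404 | 20.89 |
| 49 | 16 | 40 | 4 | 54 | 0.176 | 22.83 |
| 49 | $j$ | 49 | 23 | 52 | 0.125 | 22.65 |
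| 49 | 6 | 36 | 6 | 48 | 0.061 | 23.99 |
| 52 | 7, 11 | 49 | 10 | 68 | 1.597 | 20.89 |
| 52 | 14 | 52 | 20 | 64 | 0.462 | 21.01 |
| 52 | 16 | 40 | 8 | 56 | 0.139 | 22.54 |
| 40 | 7, 11 | 49 | 4 | 54 | 2.425 | 22.83 |

For each $v$, these divisors have no common components by (3.4). Applying (3.3) to $K=v^\perp$, we get
$$s(v^\perp)\ge 20.78,\quad 20.41,\quad 22.30\qquad\text{for } n=49,\ 52,\ 40 .$$
By (3.4.1), the corresponding divisors on $D_\Lambda$ have degrees at least $1.823$ (for the two types together), $1.603$ and $0.132$. They have no common components, since the ratios of $49,52,40$ are not squares. Finally,
$$1.823\cdot0.78+1.603\cdot0.41+0.132\cdot2.30>2.38>20-17.65 .$$
So the assertion follows from (3.3). ∎

## 4. Proof of Main Theorems

**4.1.** We first describe the moduli space in (0.1). Embed $U(N)$ primitively in $U^{\oplus2}$ with complement $U(N)$. The complement of $M$ in the K3 lattice is then $T=U\oplus U(N)$. We identify it with the Eichler order
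$$T=\begin{pmatrix}\mathbb Z&\mathbb Z\\ N\mathbb Z&\mathbb Z\end{pmatrix},\qquad (X,X)=-2\det X .$$
Its period domain is $\mathfrak H^2$, with period line spanned by $\begin{pmatrix}\tau_1&-\tau_1\tau_2\\1&-\tau_2\end{pmatrix}$.

Let $\Gamma_M$ be the group of isometries of $T$ which preserve $\mathfrak H^2$ and act trivially on $T^\vee/T$. It does not contain $-1$, so it acts faithfully on $\mathfrak H^2$. By [10], a dense open subvariety $B$ of $\Gamma_M\backslash\mathfrak H^2$ carries the universal $M$-polarized surface $\mathcal S$. Its transcendental local system $\mathbb T$ is associated with $T_{\mathbb Q}$. Shrinking $B$ does not affect (0.1), because cycles extend by closure.

The reflection $\sigma$ in the identity matrix belongs to $\Gamma_M$, and exchanges $\tau_1$ and $\tau_2$. We claim that $\Gamma_M\cap SO(T)$ consists of the maps
$$X\mapsto\gamma_1X\gamma_2^{-1},\qquad\gamma_i\in\Gamma_0(N),\quad d_1d_2\equiv1\bmod N,\tag{4.1.1}$$
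where $d_i$ is the lower right entry of $\gamma_i$.

Indeed, an element of $SO(T)$ preserving $\mathfrak H^2$ has the form $X\mapsto\gamma_1X\gamma_2^{-1}$, with $\gamma_i\in GL_2^+(\mathbb Q)$ of equal determinant. Comparing left and right orders shows that each $\gamma_i$ normalizes $T$, and that $\gamma_1\gamma_2^{-1}\in\Gamma_0(N)$. So, up to a common scalar, both lie in the same Atkin–Lehner coset $\Gamma_0(N)w_e$.

The group $T^\vee/T=(\mathbb Z/N)^2$ is given by the off-diagonal entries. A pair in $\Gamma_0(N)^2$ acts on the two factors by $(d_1d_2)^{\mp1}$, whereas conjugation by $w_e$ exchanges their $e$-parts. This proves the claim.

**4.2.** *Proof of* (0.1). By (4.1.1), $\Gamma_1(N)^2$ is normal in $\Gamma_M$. Let $G$ be the quotient. Shrinking $B$, we get an étale Galois cover $p:B'\to B$ with group $G$, where $B'$ is open in $Y^2$. The identification $T_{\mathbb Q}=\mathbb Q^2\otimes\mathbb Q^2$ gives an isomorphism of variations of Hodge structure
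$$\varphi:\mathbb V\boxtimes\mathbb V\to p^*\mathbb T .$$

We show that $\varphi$ is algebraic on a very general fiber $S$. The lattice $T$ embeds primitively in $U^{\oplus3}$. By Morrison ([20], Theorem 6.3), $S$ has a rational map of degree two to the Kummer surface of an abelian surface $A$ with transcendental lattice $T$. Then $NS(A)_{\mathbb Q}$ is a hyperbolic plane, so $A$ is isogenous to a product of elliptic curves. Thus $\varphi$ is the composition of a Hodge class on a product of four elliptic curves with an algebraic correspondence, and is algebraic.

By (1.2)(ii), we may assume that $\varphi$ is induced by a relative correspondence $\Phi$ from $\mathcal E\times\mathcal E$ to $\mathcal S\times_BB'$. For $\alpha\in\mathcal H$, let $z_\alpha$ be as in (2.4), and put
$$z=p_*\Phi_*z_\alpha\in\mathrm{CH}^2(\mathcal S).$$
By (1.1), the class of $z$ lies in $L^2$, and $p^*\delta(z)$ is identified, up to sign, with $\sum_{\gamma\in G}\gamma^*\alpha$.

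An element (4.1.1) acts on $H_1\otimes H_2$ by $\chi(d_1)\chi(d_2)=1$. The reflection $\sigma$ maps $H_1\otimes H_2$ to $H_2\otimes H_1$. So the sum is
$$\tfrac12|G|\,(\alpha+\sigma^*\alpha),$$
which is nonzero at the generic point for $\alpha\ne0$, by (2.5).

Letting $\alpha$ run over a basis of $\mathcal H$, we get cycles of degree zero with linearly independent invariants $\delta$. Apply (1.2)(i) to their countably many rational combinations. Their restrictions to a very general fiber are then linearly independent, and the assertion follows from (2.4). ∎

**4.3. Lemma.** *Let $X$ be a smooth projective compactification of $\mathcal S_g$. If $X$ is uniruled, its maximal rationally connected fibration $f:X\dashrightarrow Z$ contracts the general K3 fiber.*

*Proof.* We take $Z$ smooth and projective, and may assume $0<k:=\dim Z<21$. The variety $Z$ is not uniruled [12], so $K_Z$ is pseudoeffective [7]. Hence the saturation $\mathcal L$ of $f^*K_Z$ in $\Omega^k_X$ is a pseudoeffective line bundle. Let $B$ be the base of $\mathcal S_g$, and $S=S_b$ a very general fiber. Then $\mathcal L|_S$ is pseudoeffective.

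If $f(S)$ were a curve, it would be rational, since $H^1(S)=0$. These curves would cover $Z$, which is impossible.

Assume that $f(S)$ is a surface. Then the composition
$$\mathcal L|_S\to\Omega^k_X|_S\to\textstyle\bigwedge^{k-2}T_b^*B\otimes K_S$$
is nonzero. Its target is a trivial bundle, and $\mathcal L|_S$ is pseudoeffective. So $\mathcal L|_S$ is trivial, and the composition is a nonzero constant.

Thus $\mathcal L|_S$ is generated by a nowhere vanishing $k$-form. This form is decomposable everywhere, since it is so generically. It defines a subbundle of rank $k$ of $\Omega_X|_S$, which surjects onto $\Omega_S$ with constant kernel $N_0\subset T_b^*B$ of dimension $k-2$. The annihilator of this subbundle in $T_X|_S$ maps isomorphically onto $N_0^\perp\otimes\mathcal O_S$.

So every vector of $N_0^\perp\subset T_bB$ lifts to a section of $T_X|_S$, and has zero Kodaira–Spencer class. As $\dim N_0^\perp=21-k>0$, this contradicts the injectivity of the Kodaira–Spencer map. ∎

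**4.4.** *Proof of* (0.2). We follow Lu [18], but conclude on a fiber of $f$. We use two results.

(a) For $z\in\mathrm{CH}^2(\mathcal S_g)$, there is $t\in\mathbb Q$ such that $z-t\,c_2(T_{\mathcal S_g/B})$ is homologically trivial over a dense open subvariety $B'\subset B$ ([4], Theorem 1.2.1).

(b) For any dense open $B'\subset B$, we have $\mathrm{Gr}^W_3H^3(\mathcal S_g|_{B'})=0$ ([18], Lemma 3.1, deduced from [4]).

Since $c_2(T_S)=24\,o_S$ by [3], we may assume that $z$ is homologically trivial over $B'$. Choose a smooth projective compactification $X$ of $\mathcal S_g|_{B'}$ whose boundary $\bigcup D_i$ has simple normal crossings. Extend $z$ to $\bar z\in \mathrm{CH}^2(X)$.

The class of $\bar z$ comes from $\bigoplus H^2(D_i)$. By semisimplicity and the Lefschetz $(1,1)$ theorem, we can modify $\bar z$ on the boundary so that it becomes homologically trivial. By (b), $\prod \mathrm{Pic}^0(D_i)$ surjects onto the intermediate Jacobian of $H^3(X)$. So we can also make the Abel–Jacobi invariant of $\bar z$ zero.

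Let $W$ be a general fiber of $f$. It is smooth, projective and rationally connected. The Abel–Jacobi map is therefore injective on the homologically trivial part of $\mathrm{CH}^2(W)$, by [6] and [21] (see also [15]). Hence $\bar z|_W=0$. By (4.3), the general K3 fiber lies in such a $W$. So $z$ vanishes on the general fiber, and then on every fiber by specialization. ∎

*Remark.* The integral form of the conjecture follows, since the integral group $\mathrm{CH}^2$ of a K3 surface is torsion-free by Roitman's theorem.

**4.5.** *Proof of* (0.3). By (3.5) and (0.2), it is enough to show that $s(\Lambda)\le20$ if $\mathcal S_g$ is not uniruled.

Let $F=\widetilde O^+(\Lambda)\backslash D_\Lambda$. Choose a morphism $\pi:X\to \overline B$ of smooth projective varieties which extends $\mathcal S_g\to B$, such that $\overline B$ dominates the Baily–Borel compactification of $F$. Shrinking $B$, take a rational top form $\omega$ on $X$ without zeros or poles over $B$. For a prime divisor $P\subset\overline B$, put
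$$a_P=\min_{P'}\ \operatorname{ord}_{P'}(\omega)/\operatorname{ord}_{P'}(\pi^*P),$$
where $P'$ runs over the prime divisors of $X$ with image $P$. Let $A=\sum a_PP$.

We claim that $A$ is pseudoeffective. By [7], $K_X$ has a singular metric $h$ with plurisubharmonic weights. Over $B$, the function $-\log|\omega|_h$ is plurisubharmonic, hence constant on the fibers. It descends to a plurisubharmonic function $\psi$ on $B$.

Let $x$ be a local equation of $P$, and let $P'$ attain the minimum. The pull-back of $\psi+a_P\log|x|$ is bounded above near a general point of $P'$, where $\pi$ is open. So $\psi+a_P\log|x|$ extends plurisubharmonically across the general point of $P$. The resulting weights for $A$ extend across the remaining set of codimension two, and the claim follows.

Since $\lambda$ is big, so is $A+\epsilon\lambda$ for rational $\epsilon>0$. For a suitable even $\mu>0$, we therefore get a nonzero rational section $t$ of $\lambda^{\epsilon\mu}$ with $\operatorname{div}t+\mu A\ge0$. Then $\pi^*t\cdot\omega^{\mu}$ is regular over the generic point of every divisor of $F$.

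We use the standard description of $F$ as the coarse space of the smooth stack $\mathfrak F$ of polarized K3 surfaces with rational double points. See [14], Chs. 5–6. The universal surface over $\mathfrak F$ is birational to $X$, and its canonical bundle is the pull-back of $K_{\mathfrak F}\otimes\lambda$. Since $X$ is proper over $\overline B$, the form $\pi^*t\cdot\omega^\mu$ is regular in codimension one on this universal surface. It thus gives a section of $K_{\mathfrak F}^{\mu}\otimes\lambda^{(1+\epsilon)\mu}$.

The map $D_\Lambda\to\mathfrak F$ is ramified along each root hyperplane, where it is the double cover giving the simultaneous resolution of a node. Moreover, $K_{D_\Lambda}=\lambda^{19}$ up to the determinant character. So the section pulls back to a nonzero modular form of weight $(20+\epsilon)\mu$ whose divisor is at least $\mu R_\Lambda$. Hence $s(\Lambda)\le20+\epsilon$ for every $\epsilon>0$. This completes the proof of (0.3). ∎
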